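\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[The pullback theorem for parabolic Hessenberg varieties]{A short proof of the pullback theorem for parabolic Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Precup and Tymoczko showed that a parabolic Hessenberg variety is the full preimage of a Steinberg variety, that is, of the image of a Springer fiber in a partial flag variety. We prove their theorem in every Lie type by taking one leading coefficient. If $v$ is the coordinate vector of a flag in the parabolic Hessenberg variety of a nilpotent $X$, then the last nonzero term of $v, Xv, X^2v,\ldots$ represents a flag in the Springer fiber over the same partial flag. The proof uses no roots, Weyl group, Bruhat decomposition, conjugacy theorem, or fixed point theorem. It extends to all $X$, and the same method recovers the statement about Schubert cells on which the original applications depend.
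\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Precup and Tymoczko \cite{PT} that relates three families of varieties. We describe them first in type $A$, although the proof is the same in all types. Let $X$ be a linear operator on $\C^n$, and write $V_\bullet=(V_1\subset\cdots\subset V_n=\C^n)$ for a full flag.

\begin{enumerate}
\item {\bf Springer fibers:} For nilpotent $X$, the Springer fiber $\B^X$ consists of the flags all of whose subspaces are $X$-stable. Springer constructed representations of the symmetric group on its cohomology \cite{Sp}. We use the same notation when $X$ is not nilpotent.

\item {\bf Parabolic Hessenberg varieties:} Choose $J\subseteq\{1,\ldots,n\}$ with $n\in J$, and let $h(i)$ be the least element of $J$ that is at least $i$. This is the parabolic Hessenberg function with fixed points $J$. The conditions $XV_i\subseteq V_{h(i)}$ cut out the variety $\B(X,h)$. It belongs to the larger class of Hessenberg varieties, which originates in work of De Mari, Procesi, and Shayman \cite{DS,DPS}.

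\item {\bf Steinberg varieties:} Let $\pi_J$ send $V_\bullet$ to the partial flag $(V_j)_{j\in J}$. Following \cite{PT}, we call $\pi_J(\B^X)$ a Steinberg variety. Steinberg studied the components of these varieties \cite{St}, Borho and MacPherson their cohomology \cite{BM}, and Fresse their affine pavings \cite{Fr}.
\end{enumerate}

The main result of \cite{PT} reads as follows in type $A$. Theorem~\ref{pullback} below is the version for all Lie types.

\begin{THM}[Precup--Tymoczko]\label{intro}
If $h$ is the parabolic Hessenberg function with fixed points $J$, then $\B(X,h)=\pi_J^{-1}(\pi_J(\B^X))$.
\end{THM}

It is formal that a parabolic Hessenberg variety is a union of fibers of the projection (compare \cite[Lemma 2.2]{HMSZ}). The content of the theorem is that each of these fibers meets the Springer fiber. In type $A$ one can see this by triangularizing $X$ on the successive quotients of a partial flag. We know of two earlier approaches that work for every reductive group $G$, with Borel and parabolic subgroups $B\subseteq P$.

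The first is that of \cite{PT}. It locates a point of the fiber using the Bruhat decomposition, shortest coset representatives in the Weyl group, and a factorization of unipotent groups governed by inversion sets. It then tests that point by expanding a conjugate of $X$ in root vectors.

The second is folklore. One quotes the fact that the Lie algebra of $P$ is the union of the $P$-conjugates of the Lie algebra of $B$ (see \cite[\S 14]{Bo}). That fact is a restatement of the pullback theorem, so the work lies in its proof. One either applies Borel's fixed point theorem to the Zariski closure of a one-parameter subgroup, or shows that the union of conjugates is both closed and dense.

Our proof replaces all of this with a formula for the required point. Its only input about flag varieties is that $G/B$ is a closed orbit in a projective space. For nilpotent $X$ and a flag $[v]$, the vector $\exp(tX)v$ is a polynomial in $t$, and the required point is its leading coefficient.

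The device itself is old. It is the power method of numerical linear algebra, and limits of linear flows on projective space are worked out by Ferraiol, Patr\~ao, and Seco \cite[Appendix A]{FPS}. Finding a fixed point at the end of a one-parameter orbit is also a step in a classical proof of the Borel--Rosenlicht fixed point theorem \cite[\S 15]{Bo}, which makes the folklore argument the closest relative of ours. What we contribute is the observation that this one computation already proves the whole pullback theorem.

Section~\ref{prelim} sets up notation, and Section~\ref{main} contains the proof. Section~\ref{cells}, on which the proof does not depend, recovers the refinement for Schubert cells that is used in \cite{PT} to compute Betti numbers.

\section{Preliminaries}\label{prelim}

The following conventions hold throughout.
\begin{itemize}
\item $G$ is a connected complex reductive group, $B$ is a Borel subgroup, and $P$ is any parabolic subgroup containing $B$.
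\item $\fb\subseteq\fp\subseteq\fg$ are their Lie algebras, and $g\cdot X$ denotes the adjoint action.
\item $\pi:G/B\to G/P$ is the projection. Its fiber through $gB$ is $gP/B$.
\item Limits and closed sets refer to the classical topology.
\end{itemize}

\begin{defn}
The \textbf{Springer fiber} and the \textbf{parabolic Hessenberg variety} of $X\in\fg$ are
\[
\B^X=\{gB\mid g^{-1}\cdot X\in\fb\}
\quad\text{and}\quad
\B(X,\fp)=\{gB\mid g^{-1}\cdot X\in\fp\}.
\]
The \textbf{Steinberg variety} is the image $\pi(\B^X)$.
\end{defn}

We recall how $G/B$ is made into a projective variety \cite[\S\S 11.2, 12, 21.3]{H}. There is a finite-dimensional rational representation $E$ of $G$ and a line $L\subseteq E$ whose stabilizers in $G$ and $\fg$ are $B$ and $\fb$. The map $gB\mapsto gL$ identifies $G/B$ with a closed subset of $\PP(E)$. In particular, the fibers of $\pi$ are closed in $\PP(E)$.

Write $[v]$ for the line spanned by a nonzero vector $v$. Since $X$ stabilizes $gL$ exactly when $g^{-1}\cdot X$ stabilizes $L$, every $[v]\in G/B$ satisfies
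\begin{equation}\label{eigen}
[v]\in\B^X \iff Xv\in\C v.
\end{equation}
A nilpotent element of $\fg$ acts nilpotently on $E$, as it does on every rational representation \cite[\S 15.3]{H}.

\begin{example}\label{plucker}
For $GL_n(\C)$ take $E=\bigotimes_{i=1}^{n-1}\bigwedge^i\C^n$, on which matrices $X\in\fg$ act by the Leibniz rule. The flag with $V_i=\langle v_1,\ldots,v_i\rangle$ is represented by its Pl\"ucker vector
\[
v_1\otimes(v_1\wedge v_2)\otimes\cdots\otimes(v_1\wedge\cdots\wedge v_{n-1}).
\]
\end{example}

\begin{rem}
The closedness of $G/B$ does not require a fixed point theorem either. The standard compact form $K$ of $G$ has Lie algebra $\fk$ with $\fk+\fb=\fg$. So the $K$-orbit of $L$ is compact and open in the connected space $G/B$, and hence is all of it. In type $A$ this is the Gram--Schmidt process.
\end{rem}

\section{Every fiber in a parabolic Hessenberg variety meets the Springer fiber}\label{main}

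We first prove the theorem for nilpotent $X$, the setting of \cite{PT}. We then remove that hypothesis and specialize to type $A$.

\subsection{The pullback theorem}

The next statement is \cite[Theorem 3.5]{PT}, without the assumption made there that $X\in\fb$.

\begin{thm}\label{pullback}
If $X\in\fg$ is nilpotent then $\B(X,\fp)=\pi^{-1}(\pi(\B^X))$.
\end{thm}

\begin{proof}
Let $F=gP/B$ be the fiber through a flag $gB=[v]$. We must show that $F$ meets $\B^X$ if and only if $g^{-1}\cdot X\in\fp$. If $gpB\in\B^X$ with $p\in P$, then $g^{-1}\cdot X\in p\cdot\fb\subseteq\fp$.

Conversely, suppose $g^{-1}\cdot X\in\fp$. Then
\begin{equation}\label{curve}
[\exp(tX)v]=g\exp(t\,g^{-1}\cdot X)B\in F\qquad\text{for all }t\in\C.
\end{equation}
Let $X^kv$ be the last nonzero term of $v,Xv,X^2v,\ldots$. Since $F$ is closed, it contains
\[
\lim_{t\to\infty}[\exp(tX)v]
=\lim_{t\to\infty}\Big[v+tXv+\cdots+\frac{t^k}{k!}X^kv\Big]
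=[X^kv].
\]
As $X$ kills $X^kv$, this point of $F$ lies in $\B^X$ by \eqref{eigen}.
\end{proof}

\subsection{Arbitrary elements}

When $X$ is not nilpotent, the fastest-growing term of $\exp(tX)v$ plays the role of the leading term.

\begin{prop}\label{general}
The equality $\B(X,\fp)=\pi^{-1}(\pi(\B^X))$ holds for every $X\in\fg$.
\end{prop}

\begin{proof}
Neither side changes when $X$ is replaced by $cX$ with $c\in\C^*$. Taking $c$ outside finitely many real lines, we may assume that distinct eigenvalues of $X$ on $E$ have distinct real parts.

The previous proof did not use nilpotence up to and including \eqref{curve}, so it suffices to show that this curve tends to an eigenline of $X$. Decompose $v=\sum_\lambda v_\lambda$ into generalized eigenvectors of $X$. This gives the finite sum
\[
\exp(tX)v=\sum_{\lambda}\sum_{j\geq0}e^{\lambda t}\,\frac{t^j}{j!}\,(X-\lambda)^jv_\lambda .
\]
Among the eigenvalues with $v_\lambda\neq0$, let $\mu$ have the largest real part. Let $k$ be maximal such that $u=(X-\mu)^kv_\mu$ is nonzero. Then $Xu=\mu u$, and $k!\,t^{-k}e^{-\mu t}\exp(tX)v\to u$ as $t\to+\infty$ along the real axis. Thus $[u]\in F\cap\B^X$.
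\end{proof}

\subsection{Type $A$}

It remains to translate the result into the language of the Introduction.

\begin{proof}[Proof of Theorem~\ref{intro}]
Let $B\subseteq GL_n(\C)$ be the upper-triangular subgroup, and let $P$ be the stabilizer of the subspaces $\langle e_1,\ldots,e_j\rangle$ for $j\in J$. Then $\pi=\pi_J$. A flag $V_\bullet=gB$ satisfies $g^{-1}Xg\in\fp$ exactly when $XV_j\subseteq V_j$ for all $j\in J$. These are the Hessenberg conditions at the fixed points of $h$. They imply the others, because $XV_i\subseteq XV_{h(i)}\subseteq V_{h(i)}$. Hence $\B(X,h)=\B(X,\fp)$. Now apply Theorem~\ref{pullback}, or Proposition~\ref{general} if $X$ is not nilpotent.
\end{proof}

\begin{example}
We take the running example of \cite{PT}, in which $n=4$, $J=\{2,4\}$, and $X$ sends $e_3\mapsto e_1\mapsto0$ and $e_4\mapsto e_2\mapsto0$. The flag
\[
\langle e_3\rangle\subset\langle e_1,e_3\rangle\subset\langle e_1,e_3,e_4\rangle\subset\C^4
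\]
lies in $\B(X,h)$ but not in $\B^X$. Abbreviating $e_1\wedge e_3$ to $e_{13}$ and so on, the coordinates of Example~\ref{plucker} give
\begin{align*}
v&=e_3\otimes e_{13}\otimes e_{134},\\
Xv&=e_1\otimes e_{13}\otimes e_{134}+e_3\otimes e_{13}\otimes e_{132},\\
X^2v&=2\,e_1\otimes e_{13}\otimes e_{132},
\end{align*}
and $X^3v=0$. The middle vector does not represent a flag. The last represents
\[
\langle e_1\rangle\subset\langle e_1,e_3\rangle\subset\langle e_1,e_2,e_3\rangle\subset\C^4,
\]
which lies in $\B^X$ and has the same $2$-plane as the original flag.
\end{example}

\section{Application: Schubert cells of shortest coset representatives}\label{cells}

The dimension formula \cite[Corollary 3.6]{PT} uses a by-product of the original proof: on certain Schubert cells, the Hessenberg and Springer conditions agree. We show that this too can be read off from the curve \eqref{curve}.

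Fix a maximal torus in $B$. Let $W$ be the Weyl group, $\ell$ its length function, and $W_P$ the subgroup with $P=BW_PB$. We use the following standard facts about the Schubert cells $C_w=BwB/B$ \cite[\S\S 8.3, 28, 29]{H}.
\begin{enumerate}
\item The cells partition $G/B$, and $C_w\cong\C^{\ell(w)}$.
\item The boundary $\overline{C}_w\setminus C_w$ is a union of cells of smaller dimension.
\item The set $BwP/B$ is the union of the cells $C_{wy}$ with $y\in W_P$.
\end{enumerate}

\begin{prop}
Let $X\in\fb$ and let $w$ have minimal length in $wW_P$. Then
\[
C_w\cap\B(X,\fp)=C_w\cap\B^X.
\]
\end{prop}

\begin{proof}
The right side is contained in the left because $\fb\subseteq\fp$. Let $[v]$ belong to the left side, and let $F$ be the fiber of $\pi$ through it. By (3) and the choice of $w$, the fiber $F$ meets no cell of dimension less than $\ell(w)$. By (2), the set $F\cap C_w=F\cap\overline{C}_w$ is therefore compact.

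The holomorphic curve $t\mapsto[\exp(tX)v]$ lies in $F$ by \eqref{curve}, and it lies in $C_w$ because $X\in\fb$. So it is a bounded entire curve in $\C^{\ell(w)}$, and it is constant by Liouville's theorem. Differentiating at $t=0$ gives $Xv\in\C v$, so $[v]\in\B^X$ by \eqref{eigen}.
\end{proof}

\end{document}
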